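\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
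\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{The degree of irrationality of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we determine the order of growth of the degree of irrationality for every symmetric power of a very general curve and of a very general hypersurface.

The \textit{degree of irrationality} of a projective variety $X$ is the birational invariant
\[ \irr(X) = \min \left\{ \deg \varphi \ \middle| \ \varphi \colon X \dashrightarrow \P^{\dim X} \text{ is dominant} \right\}. \]
For a curve $C$ it is the gonality. A map $C \rightarrow \P^{1}$ induces a map $\Sym^{n}C \rightarrow \Sym^{n}\P^{1} = \P^{n}$, so
\[ \irr(\Sym^{n}C) \leq \gon(C)^{n}. \]
The problem of finding the true size of $\irr(\Sym^{n}C)$ for a general curve goes back to Bastianelli \cite{Bas12}. It is discussed in the survey \cite[\S 1.4]{CM25}.

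For a very general curve of genus $g \geq 4$, Bastianelli proved that $\irr(\Sym^{2}C) \geq g-1$, and he gave upper bounds which are quadratic in $g$. Izadi, Martin, and Zhang \cite{IMZ26} recently computed $\irr(\Sym^{2}C)$ for a very general $k$-gonal curve whose genus exceeds an explicit quadratic function of $k$. The results of Chen and Martin \cite{CM21} on products of two curves also require the genus to be large relative to the gonality. For $n = 3, 4$, Bastianelli and Picoco \cite{BP22} studied the covering gonality of $\Sym^{n}C$, that is, the least gonality of a curve through a general point.

The usual way to bound $\irr(X)$ from below is to show that the canonical bundle separates many points \cite{BDELU17}. That argument bounds the covering gonality as well. Since $\Sym^{n}C$ is covered by copies of $C$, it cannot give more than $\gon(C)$. Nevertheless, we show that the $n$-th power of the gonality is the correct order of magnitude, uniformly in the genus:

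\begin{Lthm}\label{thm:curves}
For every $n \geq 2$ there is a constant $c_{n} > 0$ with the following property. Let $2 \leq k \leq (g+3)/2$ with $g \geq 2$, and let $C$ be a very general curve of genus $g$ and gonality $k$. Then
\[ c_{n} \cdot k^{n} \leq \irr(\Sym^{n}C) \leq k^{n}. \]
In particular, a very general curve of genus $g$ satisfies
\[ c_{n} \left( \frac{g}{2} \right)^{n} \leq \irr(\Sym^{n}C) \leq \left( \frac{g+3}{2} \right)^{n}. \]
\end{Lthm}

The same behavior occurs in every dimension:

\begin{Lthm}\label{thm:hypersurfaces}
For all $m \geq 1$ and $n \geq 2$ there is a constant $c_{m,n} > 0$ with the following property. Let $L$ be a very ample divisor on a smooth projective variety $M$ of dimension $m+1$, and let $D \in |kL|$ be very general. Then
\[ c_{m,n} \cdot k^{n} \leq \irr(\Sym^{n}D) \leq (L^{m+1})^{n} \cdot k^{n}. \]
\end{Lthm}

\noindent For example, if $S \subset \P^{3}$ is a very general surface of degree $k$, then the degree of irrationality of the Hilbert scheme $S^{[n]}$ has order exactly $k^{n}$. The constants in both theorems are given explicitly in \S 1. They are very small, and we do not determine the optimal ones.

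In \S 1, we degenerate to a complete intersection in an abelian variety and reduce both theorems to two statements about this model, Theorems~\ref{thm:degree} and \ref{thm:model}. The facts that we need about moving curves and base loci are in \S 2. Theorem~\ref{thm:degree} is proved in \S 3 and Theorem~\ref{thm:model} in \S 4. Varieties are integral, and they are defined over $\C$ unless another field is named.

\section{Reduction to a model variety}

We begin with a specialization statement. It is an instance of the theorem of Chen and Stapleton \cite[Theorem 1.1]{CS20} that maps to ruled varieties specialize, and we include a proof in the form needed here.

\begin{proposition}\label{prop:specialize}
Let $\X \rightarrow S$ be a flat projective family over a variety $S$ of positive dimension, whose general fiber is a smooth variety of dimension $m \geq 1$. Let $X'$ be an irreducible component of a fiber $\X_{0}$, along which $\X_{0}$ is generically reduced. Then for very general $s \in S$, there is a dominant generically finite rational map from $\Sym^{n}X'$ to a ruled variety whose degree is at most $\irr(\Sym^{n}\X_{s})$.
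\end{proposition}

\begin{proof}
The family and the point $0$ are defined over a countable algebraically closed field $k_{0} \subset \C$. Let $S_{0}$ be the resulting model of $S$. A very general point $s$ lies over the generic point of $S_{0}$. Put $\delta = \irr(\Sym^{n}\X_{s})$, and let $\Delta$ be the normalization of an irreducible curve in $S$ through $0$ and $s$. Both $\C$ and $\overline{\C(\Delta)}$ are algebraically closed extensions of $k_{0}(S_{0})$ of the same uncountable transcendence degree, so they are isomorphic over $k_{0}(S_{0})$. Hence, after replacing $\Delta$ by a finite cover, the function field $F$ of the $n$-th symmetric power of the generic fiber of $\X_{\Delta} \rightarrow \Delta$ contains a purely transcendental extension
\[ F' = \C(\Delta)(x_{1}, \ldots, x_{mn}) \qquad \text{with} \qquad [F : F'] = \delta. \]

Fix a point of $\Delta$ over $0$. The family $\X_{\Delta} \rightarrow \Delta$ is smooth at general points of $X'$, so its relative symmetric power is smooth over $\Delta$ at the generic point of $\Sym^{n}X'$. This point defines a discrete valuation on $F$ with residue field $\C(\Sym^{n}X')$. The residue field $E'$ of its restriction to $F'$ has index at most $\delta$ in $\C(\Sym^{n}X')$, and thus has transcendence degree $mn$ over $\C$. The residue field $E''$ of its restriction to $\C(\Delta)(x_{1}, \ldots, x_{mn-1})$ has transcendence degree at most $mn-1$.

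The ruled residue theorem \cite{Ohm83} states that the residue extension of a simple transcendental extension of valued fields is either algebraic or simple transcendental over a finite extension. Since $E'/E''$ is not algebraic, $E'$ is the function field of a ruled variety.
\end{proof}

We will arrange for $X'$ to dominate the following variety $X$.

\begin{setup}[The model]\label{setup}
Fix $m \geq 1$ and $n \geq 2$, and define
\begin{gather*}
a = n(m+1), \qquad N = an, \qquad T = n(6aN)^{N}, \qquad Q = T^{N+1}, \\
\kappa = (a-m-1)T, \qquad T' = 3N(\kappa + 3N)^{N}.
\end{gather*}
These numbers depend only on $m$ and $n$. Given $d \geq 1$, let $(A, \Theta)$ be a very general polarized abelian variety of dimension $a$ and type $(1, \ldots, 1, d)$. The divisor $H = 3\Theta$ is very ample. We choose $X \subset Y \subset A$ as follows:
\begin{list}{$\diamond$}{}
\item $Y$ is a smooth complete intersection of $a-m-1$ members of $|TH|$, so that $\dim Y = m+1$ and $K_{Y} = \kappa H$;
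\item $X$ is a very general member of $|\O_{Y}(T'H)|$, so that $\dim X = m$.
\end{list}
On a power $A^{s}$, let $H_{i}$ be the pullback of $H$ from the $i$-th factor. We also write $H$ for $H_{1} + \cdots + H_{s}$, and we take all degrees with respect to $H$. In particular,
\[ \deg X = \alpha d, \qquad \text{where} \qquad \alpha = 3^{a} \, a! \, T^{a-m-1} \, T'. \]
\end{setup}

The first statement about the model is that moving subvarieties of $Y^{s}$ have degree at least of order $d^{s}$.

\begin{thm}\label{thm:degree}
In Set-up~\ref{setup}, let $1 \leq s \leq n$. There is a countable union $\Sigma_{s}$ of proper closed subsets of $Y^{s}$ with the following property. If $V \subset Y^{s}$ is a subvariety which is not contained in $\Sigma_{s}$, and all $s$ projections $V \rightarrow Y$ are nonconstant, then
\[ \deg V \geq (d/Q)^{s}. \]
\end{thm}

From this we will deduce:

\begin{thm}\label{thm:model}
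In Set-up~\ref{setup}, let $X'$ be a projective variety of dimension $m$ with a dominant rational map to $X$. Let $B$ be a smooth projective variety of dimension $mn$ with $H^{0}(B, K_{B}) = 0$. Then every dominant rational map $\varphi \colon \Sym^{n}X' \dashrightarrow B$ satisfies
\[ \deg \varphi \geq \frac{1}{n!} \left( \frac{d}{Q} \right)^{n}. \]
\end{thm}

\noindent A smooth projective model of a ruled variety has no canonical forms, so Theorem~\ref{thm:model} applies to the maps in Proposition~\ref{prop:specialize}. To obtain the main theorems, it remains to construct suitable degenerations.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Only the lower bound needs proof. Take $m = 1$ in Set-up~\ref{setup} and put
\[ \beta = (\kappa + T')\alpha, \qquad c_{n} = \frac{1}{n! \, \big( (2\beta+3) Q \big)^{n}}. \]
If $k < \beta + 3$, then $c_{n}k^{n} \leq 1$ and we are done. Otherwise let $d = \lfloor (k-3)/\beta \rfloor$, so that $d \geq 1$ and $k \leq (2\beta+3)d$. By adjunction, the genus $g_{0}$ of $X$ satisfies
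\[ 2g_{0} + 1 = \beta d + 3 \leq k. \]
In particular $g_{0} \leq g$, and every line bundle of degree $k$ on $X$ is very ample. A general pencil of sections of such a line bundle gives a simply branched cover $\pi \colon X \rightarrow \P^{1}$ of degree $k$.

Choose $g - g_{0}$ unramified fibers of $\pi$ and identify two points in each. This produces an irreducible stable curve $X'$ of arithmetic genus $g$ whose normalization is $X$. We claim that $X'$ is the stable model of the source of an admissible cover of degree $k$. Attach a rational tail to the target under each chosen fiber. Over this tail, place a rational double cover joining the two chosen points, and a copy of the tail at each of the other $k-2$ points of the fiber. This is the required cover.

Admissible covers can be smoothed \cite[\S 4]{HM82}. Hence $[X']$ lies in the closure in $\overline{M}_{g}$ of the locus of curves of gonality at most $k$. This locus is irreducible \cite{Fulton69}, and its general member has gonality $k$. Its closure is the image of a variety $S$ carrying a family of stable curves. Proposition~\ref{prop:specialize} and Theorem~\ref{thm:model} now give
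\[ \irr(\Sym^{n}C) \geq \frac{1}{n!} \left( \frac{d}{Q} \right)^{n} \geq c_{n} k^{n}. \]
The last assertion of the theorem is the case $k = \lfloor (g+3)/2 \rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurfaces}]
A general linear projection $D \rightarrow \P^{m}$ has degree $k L^{m+1}$, and $\Sym^{n}\P^{m}$ is rational \cite{Mattuck68}. This gives the upper bound.

For the lower bound, put $c_{m,n} = 1/\big( n! \, (2\alpha Q)^{n} \big)$. We may assume that $k \geq \alpha$. Let $d = \lfloor k/\alpha \rfloor$, so that $d \geq k/(2\alpha)$. As in Koll\'{a}r's examples \cite{Trento}, we use a general projection to map $X$ birationally onto a hypersurface $\overline{X} \subset \P^{m+1}$ of degree $\alpha d$. Choose a finite morphism $\nu \colon M \rightarrow \P^{m+1}$ with $\nu^{\ast}\O(1) = \O_{M}(L)$. After a change of coordinates, $\overline{X}$ is not contained in the branch locus of $\nu$. Add $k - \alpha d$ general hyperplanes to $\overline{X}$ and pull back by $\nu$. The resulting member of $|kL|$ has a component $X'$ of multiplicity one which dominates $\overline{X}$. Applying Proposition~\ref{prop:specialize} to the universal divisor over $|kL|$, and then Theorem~\ref{thm:model}, we find
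\[ \irr(\Sym^{n}D) \geq \frac{1}{n!} \left( \frac{d}{Q} \right)^{n} \geq c_{m,n} k^{n}. \qedhere \]
\end{proof}

\begin{remark}
The exceptional set $\Sigma_{s}$ cannot be dropped from Theorem~\ref{thm:degree}. The small diagonal of $Y^{s}$ has degree linear in $d$.
\end{remark}

Here is an outline of the remaining arguments. A general fiber of a map $X^{n} \dashrightarrow B$ fails to impose independent conditions on the canonical system. Nadel vanishing on $Y^{n}$ then places the fiber on a closed subset of positive dimension whose degree is at most the number of points in the fiber. By Theorem~\ref{thm:degree}, there is some $s \geq 1$ such that the fiber contains at least $(d/Q)^{s}$ points which agree outside $s$ of the coordinates. If the map is symmetric, the same holds for any $s$ coordinates, and this forces the fiber to have at least $(d/Q)^{n}$ points.

To prove Theorem~\ref{thm:degree}, we enclose a moving curve $V \subset Y^{s}$ in a subvariety $W \subset A^{s}$ of comparable degree, whose equations have much lower degree than those of $Y$. A comparison of conormal bundles shows that $W$ has fibers of positive dimension in one of the factors $A$. These fibers contribute a factor of $d$, and we conclude by induction on $s$.

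Several ingredients come from earlier work. Applying a vanishing theorem on a variety $Y$ which contains $X$ as a divisor is an idea of Stapleton \cite[\S 5.2]{Stapleton17}. Chen \cite{Chen21} combined it with lower bounds for degrees of curves, obtained from the abelian varieties of \cite{Trento}, and with dimension counts which enclose a curve in a complete intersection. Chen, Church, and Zhao \cite{CCZ24} used Nadel vanishing to pass from degrees of curves to separation of points. Selecting a component shared by two successive base loci is a device familiar from zero estimates and from \cite{EKL95}.

\section{Moving curves and base loci}

We start with two facts about curves. The first is an observation of van Geemen \cite{Trento}; see also \cite[\S 2]{Chen21}.

\begin{lemma}\label{lem:abelian}
In Set-up~\ref{setup}, every subvariety of $A$ of positive dimension has degree at least $d$.
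\end{lemma}

\begin{proof}
Cutting with members of $|H|$, we reduce to the case of a curve $V$. Since $A$ is very general, it has Picard number one. By the hard Lefschetz theorem, the class of $V$ is then a rational multiple of $\gamma = \Theta^{a-1}/(a-1)!$. For a suitable basis $x_{1}, y_{1}, \ldots, x_{a}, y_{a}$ of $H^{1}(A, \Z)$ we have $\Theta = \omega_{1} + \cdots + \omega_{a-1} + d\,\omega_{a}$, where $\omega_{i} = x_{i} \wedge y_{i}$. Thus $\gamma$ is integral, and the coefficient of $\omega_{1} \cdots \omega_{a-1}$ in $\gamma$ is $1$. So $[V]$ is a positive integer multiple of $\gamma$, and $\Theta \cdot V \geq \Theta \cdot \gamma = ad$.
\end{proof}

The second is the standard fact that a curve through a very general point moves in a covering family. For a nonconstant morphism $f \colon \Gamma \rightarrow M$ from a smooth projective curve to a smooth variety, write
\[ \cN_{f}^{\ast}(M) = \ker \left( f^{\ast}\Omega_{M} \rightarrow \Omega_{\Gamma} \right). \]
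This is a vector bundle of rank $\dim M - 1$ on $\Gamma$.

\begin{lemma}\label{lem:free}
Every smooth projective variety $M$ contains a countable union $\Sigma(M)$ of proper closed subsets with the following property. If $f(\Gamma) \not\subset \Sigma(M)$, then every subsheaf of $\cN_{f}^{\ast}(M)$ has degree at most zero.
\end{lemma}

\begin{proof}
There are countably many smooth projective families of curves $\cC \rightarrow S$ over smooth varieties, each with a morphism $\Phi \colon \cC \rightarrow M$, such that every pair $(\Gamma, f)$ occurs as a fiber of one of them. By generic smoothness, the points where $d\Phi$ is not surjective map into a proper closed subset of $M$. Let $\Sigma(M)$ be the union of these subsets.

If $f(\Gamma) \not\subset \Sigma(M)$, then $f^{\ast}\Omega_{M} \rightarrow \Omega_{\cC}|_{\Gamma}$ is injective at some point of $\Gamma$, and hence is injective as a map of sheaves. It embeds $\cN_{f}^{\ast}(M)$ into the conormal bundle of $\Gamma$ in $\cC$, which is trivial.
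\end{proof}

In the next two lemmas, $M$ is a smooth projective variety with $1 \leq \dim M \leq N$ over an algebraically closed field of characteristic zero, and $H$ is a very ample divisor on $M$. Closed subsets carry the reduced structure. Part (ii) below is an analogue of the lower bounds for Hilbert functions in projective space used in \cite{CP99, Walsh20}.

\begin{lemma}\label{lem:nadel}
Let $t \geq 1$ and $u \geq 3Nt$ be integers, and let $\Lambda \subset H^{0}(M, tH)$ be a subspace with base locus $\Bs \Lambda$.
\begin{enumerate}[(i)]
\item The isolated points of $\Bs \Lambda$ impose independent conditions on $H^{0}(M, K_{M} + uH)$.
\item If $W$ is a union of irreducible components of $\Bs \Lambda$ of the same dimension, then
\[ H^{0}(M, K_{M} + uH) \rightarrow H^{0}\big(W, (K_{M} + uH)|_{W}\big) \]
has rank at least $\deg W$.
\item If $W$ is an irreducible component of $\Bs \Lambda$, then the sections of $K_{M} + uH$ which vanish on $W$ generate $\I_{W}$ at the generic point of $W$.
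\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda = 0$, then $\Bs \Lambda = M$, and (i) and (iii) are trivial. Otherwise let $\fb$ be the base ideal of $\Lambda$. For a rational number $0 < c \leq N$, Nadel's vanishing theorem \cite[\S 9.4]{Lazarsfeld04} gives
\[ H^{i}\big(M, \O_{M}(K_{M} + \ell H) \otimes \J(\fb^{c})\big) = 0 \qquad \text{for } i > 0 \text{ and } \ell > Nt. \]
Since $u \geq Nt + N + 1$, Castelnuovo--Mumford regularity shows that $\O_{M}(K_{M} + uH) \otimes \J(\fb^{c})$ is globally generated.

For (i), take $c = \dim M$. The ideal $\J(\fb^{c})$ is trivial outside $\Bs \Lambda$. At a point $x \in \Bs \Lambda$ it is contained in $\J(\mathfrak{m}_{x}^{c}) = \mathfrak{m}_{x}$. So the isolated points of $\Bs \Lambda$ are isolated points of the scheme defined by $\J(\fb^{c})$, and the vanishing of $H^{1}$ gives the claim.

For (ii), let $r = \dim W$ and choose general $h_{1}, \ldots, h_{r} \in H^{0}(M, H)$. They cut $W$ in $\deg W$ distinct points, none of which lies on a component of $\Bs \Lambda$ outside $W$. These points are isolated in the base locus of
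\[ \Lambda + \sum_{j=1}^{r} h_{j} \cdot H^{0}(M, (t-1)H), \]
so (i) applies to them.

For (iii), let $c \leq \operatorname{codim} W$ be the log canonical threshold of $\fb$ at the generic point $\xi$ of $W$. On a log resolution, let $\sum a_{j}E_{j}$ be the divisor defined by $\fb$, and let $\sum k_{j}E_{j}$ be the relative canonical divisor. Over a neighborhood of $\xi$, every $E_{j}$ with $a_{j} > 0$ maps onto $W$. Moreover $\lfloor ca_{j} \rfloor - k_{j} \leq 1$ for these divisors, with equality for at least one of them. Therefore $\J(\fb^{c}) = \I_{W}$ at $\xi$. It follows that $\J(\fb^{c}) \subset \I_{W}$, and global generation gives the claim.
\end{proof}

For a closed subset $Z \subset M$, let $B_{t}(Z)$ be the common zero locus of the sections of $tH$ which vanish on $Z$. Since $H$ is base point free, $B_{1}(Z) \supset B_{2}(Z) \supset \cdots \supset Z$.

\begin{lemma}\label{lem:stable}
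Let $R \geq 2$ be an integer, and let $Z_{0} \subset Z$ be an irreducible closed subset which is not an isolated point of $B_{R^{N}}(Z)$. Then there are an integer $1 \leq t \leq R^{N-1}$ and a subvariety $W \supset Z_{0}$ of positive dimension which is an irreducible component of both $B_{t}(Z)$ and $B_{Rt}(Z)$.
\end{lemma}

\begin{proof}
Let $k_{j}$ be the largest dimension of a component of $B_{R^{j}}(Z)$ containing $Z_{0}$. Then $N \geq k_{0} \geq k_{1} \geq \cdots \geq k_{N} \geq 1$, so $k_{j} = k_{j+1}$ for some $j < N$. Put $t = R^{j}$. A component of $B_{Rt}(Z)$ of this dimension which contains $Z_{0}$ is also a component of $B_{t}(Z)$.
\end{proof}

Together, these lemmas show that a Galois orbit which is not separated by a sufficiently positive adjoint bundle lies on a closed subset of small degree.

\begin{proposition}\label{prop:orbit}
Let $M$ be a smooth projective geometrically integral variety over a field $F$ of characteristic zero, with $1 \leq \dim M \leq N$. Suppose that $H$ is very ample and that $K_{M} = \kappa H$ for an integer $\kappa \geq 0$. Put $T' = 3N(\kappa + 3N)^{N}$. Let $Z \subset M(\overline{F})$ be a Galois orbit which fails to impose independent conditions on $H^{0}(M_{\overline{F}}, K_{M} + T'H)$. Then there is a subvariety $W_{0} \subset M_{\overline{F}}$ of positive dimension which meets $Z$, such that the union $W$ of its Galois conjugates satisfies
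\[ \deg W \leq \# Z. \]
\end{proposition}

\begin{proof}
Put $R = \kappa + 3N$. By Lemma~\ref{lem:nadel}(i), some point of $Z$ is not isolated in $B_{R^{N}}(Z)$. Lemma~\ref{lem:stable} gives a common component $W_{0}$ of $B_{t}(Z)$ and $B_{Rt}(Z)$ of positive dimension through that point. Both loci are Galois invariant, so the conjugates of $W_{0}$ are also common components.

We have $K_{M} + 3NtH = (\kappa + 3Nt)H$ and $\kappa + 3Nt \leq Rt$. Hence a section of this divisor which vanishes on $Z$ also vanishes on $W$. Restriction to $W$ therefore has rank at most $\# Z$. By Lemma~\ref{lem:nadel}(ii), it has rank at least $\deg W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

We keep the notation of Set-up~\ref{setup}. After enlarging the sets $\Sigma(Y^{j})$ of Lemma~\ref{lem:free}, we may assume that they are invariant under permutation of the factors. Define
\[ \Sigma_{s} = \bigcup_{\emptyset \neq J \subset \{1, \ldots, s\}} p_{J}^{-1}\big( \Sigma(Y^{\# J}) \big), \]
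where $p_{J}$ is the projection onto the factors indexed by $J$. Call a point of $Y^{s}$ \textit{good} if it lies outside $\Sigma_{s}$. Every projection of a good point is good.

We argue by induction on $s$. The case $s = 1$ is Lemma~\ref{lem:abelian}. Let $s \geq 2$, let $V$ be as in the theorem, and let $y \in V$ be a good point.

We first reduce to the case of a curve. Suppose that $\dim V \geq 2$. For each $i$, the fiber through $y$ of the $i$-th projection $V \rightarrow Y$ is a proper closed subset of $V$. A general member of $|H|$ through $y$ contains neither $V$ nor any positive-dimensional component of these fibers. Take a component through $y$ of its intersection with $V$. This has dimension $\dim V - 1$ and degree at most $\deg V$, and all of its projections are nonconstant. Repeating the process, we may assume that $V$ is a curve.

Let $f \colon \Gamma \rightarrow V$ be the normalization and put $e = \deg V$. Reorder the factors so that
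\begin{equation}\label{eq:largest}
H_{1} \cdot V \geq e/s \geq e/n.
\end{equation}
Apply Lemma~\ref{lem:stable} with $M = A^{s}$, $Z = Z_{0} = V$, and $R = 6aN$. We obtain an integer $t \leq R^{N-1}$ and a common component $W \supset V$ of $B_{t}(V)$ and $B_{Rt}(V)$. Put $u = 3Nt$, so that $Rt = 2au$. The choice of $T$ gives
\begin{equation}\label{eq:smallu}
2nau \leq T,
\end{equation}
and $W$ has the following property:
\begin{equation}\label{eq:stable}
\text{for } \ell \leq 2au, \text{ every section of } \ell H \text{ which vanishes on } V \text{ vanishes on } W.
\end{equation}
In particular, the restrictions of $H^{0}(A^{s}, uH)$ to $W$ and to $V$ have the same rank. Since $K_{A^{s}} = 0$, Lemma~\ref{lem:nadel}(ii) yields
\begin{equation}\label{eq:degW}
\deg W \leq h^{0}(\Gamma, uf^{\ast}H) \leq ue + 1 \leq Te.
\end{equation}

Let $q \colon A^{s} \rightarrow A^{s-1}$ be the projection which forgets the first factor, and put
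\[ M' = q^{-1}(Y^{s-1}) = A \times Y^{s-1}. \]
The next lemma is the main step. It is the only place where we use Lemma~\ref{lem:free}.

\begin{lemma}\label{lem:fibers}
We have $\dim q(W) < \dim W$.
\end{lemma}

\begin{proof}
Suppose that $q|_{W}$ is generically finite. At a general point $w \in W$, the tangent space of $W$ then meets the tangent space of the first factor only in $0$. Dually, the conormal space of $W$ surjects onto the cotangent space of the first factor. Let $\partial_{1}, \ldots, \partial_{a}$ be a basis of the invariant vector fields on that factor. By Lemma~\ref{lem:nadel}(iii), there are sections $\sigma_{1}, \ldots, \sigma_{a} \in H^{0}(A^{s}, uH)$ which vanish on $W$ and satisfy
\[ \det (\partial_{i}\sigma_{j})(w) \neq 0. \]
Here the derivatives $\partial_{i}\sigma_{j}$ are well defined along $W$, because the $\sigma_{j}$ vanish there.

We claim that this determinant does not vanish identically on $V$. Choose $\sigma_{0} \in H^{0}(A^{s}, uH)$ with $\sigma_{0}(w) \neq 0$. The expressions
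\[ \sigma_{0}^{2} \cdot \partial_{i}(\sigma_{j}/\sigma_{0}) = \sigma_{0} \, \partial_{i}\sigma_{j} - \sigma_{j} \, \partial_{i}\sigma_{0} \]
are global sections of $2uH$. Their determinant is a global section of $2auH$ whose restriction to $W$ is $\sigma_{0}^{a} \det(\partial_{i}\sigma_{j})$. It is nonzero at $w$, so by \eqref{eq:stable} it does not vanish identically on $V$. This proves the claim.

Since $M'$ contains the whole first factor, the differentials of the sections $\sigma_{j}|_{M'}$ are linearly independent at a general point of $V$. They define an injection
\[ \E = \O_{\Gamma}(-uH)^{\oplus a} \hookrightarrow \cN_{f}^{\ast}(M'). \]
The variety $Y^{s}$ is cut out in $M'$ by $a-m-1$ members of $|TH_{1}|$. Its conormal sequence gives
\[ 0 \rightarrow \O_{\Gamma}(-TH_{1})^{\oplus (a-m-1)} \rightarrow \cN_{f}^{\ast}(M') \rightarrow \cN_{f}^{\ast}(Y^{s}) \rightarrow 0. \]
The bundle on the right has rank $s(m+1) - 1 < a$. So the kernel $\cK$ of $\E \rightarrow \cN_{f}^{\ast}(Y^{s})$ is nonzero. It embeds in the bundle on the left, and \eqref{eq:largest} gives
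\[ \deg \cK \leq -T \, (H_{1} \cdot V) \leq -Te/n. \]
On the other hand, $\E/\cK$ is a subsheaf of $\cN_{f}^{\ast}(Y^{s})$. Since $V$ contains a good point, Lemma~\ref{lem:free} gives $\deg(\E/\cK) \leq 0$. Adding the two inequalities, we find
\[ -aue = \deg \E \leq -Te/n. \]
Thus $T \leq nau$, which contradicts \eqref{eq:smallu}.
\end{proof}

We can now finish the induction. Let $W'$ be an irreducible component of $W \cap M'$ containing $V$. The subvariety $M' \subset A^{s}$ is cut out by at most $N$ divisors, each of class $TH_{i}$ for some $i$. As $H - H_{i}$ is nef, intersecting with one of these divisors multiplies the sum of the degrees of the irreducible components by at most $T$. Together with \eqref{eq:degW}, this gives
\begin{equation}\label{eq:degWprime}
\deg W' \leq T^{N} \deg W \leq Qe.
\end{equation}

Put $W'' = q(W')$ and $b = \dim W' - \dim W''$. A general point $w' \in W'$ lies on no other component of $W \cap M'$. By Lemma~\ref{lem:fibers}, a component through $w'$ of the fiber of $q|_{W}$ has positive dimension. This component lies in $W \cap M'$, and hence in $W'$. So $b \geq 1$. By Lemma~\ref{lem:abelian}, a general fiber of $W' \rightarrow W''$ has degree at least $d$ in $A$. Since all of the $H_{i}$ are nef,
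\[ \deg W' \geq H_{1}^{b} \cdot (H_{2} + \cdots + H_{s})^{\dim W''} \cdot W' \geq d \cdot \deg W''. \]
Finally, $W'' \subset Y^{s-1}$ contains $q(V)$. It therefore contains a good point, and all of its projections are nonconstant. By induction $\deg W'' \geq (d/Q)^{s-1}$. Comparing with \eqref{eq:degWprime}, we conclude that $e \geq (d/Q)^{s}$. \qed

\section{Proof of Theorem~\ref{thm:model}}

We first check that for $1 \leq s \leq n$, a very general point of $X^{s}$ is good. Let $\Sigma$ be one of the closed subsets which make up $\Sigma_{s}$. The $s$-th fiber power of the universal divisor is flat over $|\O_{Y}(T'H)|$, so the divisors $G$ with $G^{s} \not\subset \Sigma$ form an open set. This set is nonempty: since $T' \geq n$, some divisor $G$ passes through the $s$ coordinates of a given good point. As $X$ is very general, it belongs to all of these countably many open sets. The assertion follows because $X^{s}$ is irreducible.

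Next we translate the problem into field theory. The map $\varphi$ embeds $F = \C(B)$ into $\C\big((X')^{n}\big)$. Its image has index $n! \deg \varphi$ and is fixed pointwise by the symmetric group. For $J \subset \{1, \ldots, n\}$, define the compositum
\[ F_{J} = F \cdot \C(X^{J}) \subset \C\big((X')^{n}\big), \]
where $X^{J}$ is the product of the factors indexed by $J$, and $F_{\emptyset} = F$. The symmetric group permutes these fields. Therefore $[F_{J} : F]$ depends only on $j = \# J$, and we denote it by $\delta_{j}$. Since $\delta_{n} \leq n! \deg \varphi$, it suffices to prove that
\begin{equation}\label{eq:goal}
\delta_{n} \geq (d/Q)^{n}.
\end{equation}

Write $E = F_{\{1, \ldots, n\}}$. The inclusions of $F$ and $\C(X^{n})$ into $E$ define a closed point of $(X^{n})_{F}$ with residue field $E$. Let $Z \subset X^{n}(\overline{F})$ be the corresponding Galois orbit. It consists of $\delta_{n}$ points $z_{\tau}$, indexed by the $F$-embeddings $\tau \colon E \rightarrow \overline{F}$, and each of them lies over the generic point of $X^{n}$. In the same way, $p_{J}(Z)$ is a Galois orbit of $\delta_{\# J}$ points.

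The following is the usual Cayley--Bacharach property, which comes from Mumford's trace map (compare \cite{Bas12, BDELU17}).

\begin{lemma}\label{lem:trace}
The set $Z$ fails to impose independent conditions on the sections of $K_{Y^{n}} + T'H$ over $\overline{F}$.
\end{lemma}

\begin{proof}
By adjunction, $K_{Y^{n}} + T'H$ restricts to $K_{X^{n}}$. So it is enough to prove the statement for the sections of $K_{X^{n}}$. Fix a nonzero rational form $\eta$ of top degree on $B$. The field $E$ is finite over both $F$ and $\C(X^{n})$, so $\eta$ trivializes $K_{X^{n}}$ at each point of $Z$. Explicitly, a form $\omega \in H^{0}(X^{n}, K_{X^{n}})$ can be written as $h_{\omega}\eta$ with $h_{\omega} \in E$, and its value at $z_{\tau}$ is $\tau(h_{\omega})$.

The form $\omega$ pulls back to a regular form on a smooth projective model of $E$. The trace of a regular form of top degree is regular, so $\Tr_{E/F}(h_{\omega}) \, \eta \in H^{0}(B, K_{B}) = 0$. Hence
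\[ \sum_{\tau} \tau(h_{\omega}) = 0 \qquad \text{for all } \omega \in H^{0}(X^{n}, K_{X^{n}}). \]
By linearity, this nontrivial relation among the values on $Z$ holds for all sections over $\overline{F}$.
\end{proof}

\begin{lemma}\label{lem:block}
There is an integer $1 \leq s \leq n$ such that $\delta_{n} \geq \delta_{n-s} \cdot (d/Q)^{s}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace}, we may apply Proposition~\ref{prop:orbit} to $M = (Y^{n})_{F}$. We obtain a subvariety $W_{0} \subset (Y^{n})_{\overline{F}}$ of positive dimension through a point $z \in Z$, whose conjugates have total degree at most $\delta_{n}$. Let $I$ be the set of factors to which $W_{0}$ projects nonconstantly, let $I^{c}$ be its complement, and put $s = \# I \geq 1$. Then
\[ W_{0} = V \times \{ p_{I^{c}}(z) \} \]
for a subvariety $V \subset (Y^{I})_{\overline{F}}$ of the same degree. The point $p_{I^{c}}(z)$ has $\delta_{n-s}$ conjugates, so $W_{0}$ has at least that many. Thus
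\[ \delta_{n} \geq \delta_{n-s} \cdot \deg V. \]

The variety $V$ and its point $p_{I}(z)$ are defined over a finite extension of $F$. Spread them out to a flat family of subvarieties of $Y^{I}$ with a section, over a complex variety $S$. The section maps $S$ dominantly to $X^{I}$, because $p_{I}(z)$ lies over the generic point of $X^{I}$. A very general member of the family is therefore a subvariety of $Y^{I}$ of degree $\deg V$ which contains a good point and has nonconstant projections. Theorem~\ref{thm:degree} gives $\deg V \geq (d/Q)^{s}$.
\end{proof}

It remains to use the symmetry. Put $r_{j} = \delta_{j}/\delta_{j-1}$ for $1 \leq j \leq n$. The degree of a field extension does not increase when the same elements are adjoined to both fields, so
\[ r_{j+1} = \big[ F_{\{1, \ldots, j+1\}} : F_{\{1, \ldots, j\}} \big] \leq \big[ F_{\{2, \ldots, j+1\}} : F_{\{2, \ldots, j\}} \big] = r_{j}. \]
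Hence $r_{1} \geq \cdots \geq r_{n}$. The geometric mean of all $n$ of these numbers is then at least the geometric mean of the last $s$. With $s$ as in Lemma~\ref{lem:block}, we obtain
\[ \delta_{n}^{1/n} = (r_{1} \cdots r_{n})^{1/n} \geq (r_{n-s+1} \cdots r_{n})^{1/s} = \left( \frac{\delta_{n}}{\delta_{n-s}} \right)^{1/s} \geq \frac{d}{Q}. \]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:model}. \qed

\end{document}
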